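# Bernstein–von Mises theorem for non-linear hierarchical models from a single realisation

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Gaussian random field is passed through a non-linear operator with an unknown finite-dimensional parameter and is observed once, or several times, in small white noise. We prove local asymptotic mixed normality and a Bernstein–von Mises theorem in total variation for the exact posterior distribution, with an explicit random Fisher information. The result holds in every dimension, for every positive smoothness of the field, and for a general class of invertible operators with elliptic linearisation. The limit is recovered without integrating over the conditional law of the field. In contrast, the Gaussian likelihood with the exact mean and covariance can be inconsistent, with credible sets whose coverage tends to zero. Both conclusions are established for lognormal fields and for the Schrödinger equation with a random potential.

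## 1. Introduction

Many data sets are noisy images of a random field that has been transformed by a non-linear physical process. The likelihood is then an integral over the latent field and is rarely available. A common substitute is the Gaussian likelihood with the same mean and covariance.

Koers, Szabó and van der Vaart [15] analysed this practice, prompted by cosmological studies whose error bars do not overlap. Following [14], they showed that the misspecified posterior is asymptotically normal and consistent when $N\to\infty$ independent fields are each observed through a fixed number of coefficients. The exact posterior was out of computational reach in their PDE example, so the loss of information there remained undetermined. Moreover, the motivating problem has no replicates. There is one universe, and experiments improve by resolving it more finely.

This article treats that regime. The noise level tends to zero, the whole field is observed, and $N=1$ is allowed. We obtain three results.

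1. The exact posterior satisfies a Bernstein–von Mises theorem and has correct coverage. Its precision is an explicit integral over the realised field.
2. A bias-corrected local Gaussian score reproduces this posterior in total variation.
3. The posterior from the moment-matched Gaussian likelihood concentrates on a random set. In our examples this set almost surely misses the true parameter. Two experiments on the same field can then report disjoint credible intervals with probability tending to one, although the physical model is correct.

For Gaussian data on a fixed domain there is a developed likelihood and Bayesian theory [17, 25, 26]. For transformed Gaussian fields on growing domains the Gaussian likelihood is consistent [1]. For noisy diffusions in one time dimension, the form of the information goes back to [8, 23], where the likelihood expansions concern Gaussian models. Bernstein–von Mises theorems for non-linear inverse problems, such as [18, 21], concern a fixed and sufficiently smooth unknown function. In our models the parameter would not be identifiable from such a function, and all information comes from the hierarchical layer. The link between Gaussianity and consistency of the empirical spectrum was studied in [19], and the saturation of the information in the power spectrum was found numerically in [24]. Our third result is a likelihood counterpart of these observations. We know of no earlier work that proves the first two results for non-linear PDE models with rough coefficients.

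The difficulty is that the model cannot simply be linearised. For a rough field, the square of its unresolved part is much larger than the noise level. We therefore never approximate the conditional law of the field. Instead we write the score as the conditional expectation of a Skorokhod integral, as was done for diffusions in [7, 9], and choose the integrand so that the integral is almost a function of the data. Our structural condition is a form of Bony's paralinearisation [4]; see also [10]. The observable statistic is a local Whittle score in the sense of [6]. We remove its bias by the iterated bootstrap [11, 16]. Centring an approximate score by simulation is also the idea of [20].

Section 2 sets up the model, Section 3 states the theorems, and Section 4 gives the applications. Their proofs occupy Sections 5 and 6. Section 7 contains technical lemmas and Section 8 proves the general proposition.

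## 2. Description of the problem

Let $\mathbb T^d=\mathbb R^d/\mathbb Z^d$. Write $y[k]$, $k\in2\pi\mathbb Z^d$, for the Fourier coefficients of $y$, and let $\Lambda=(1-\Delta)^{1/2}$, with multiplier $\langle k\rangle=(1+|k|^2)^{1/2}$. Fix $s>0$ and $\kappa\ge0$, and put $\alpha=s+d/2$ and $\beta=\alpha+\kappa$. For independent white noises $\xi_i,W_i$ the model is
$$
f_i=\Lambda^{-\alpha}\xi_i,\qquad X_i=T_\theta(f_i)+\epsilon W_i,\qquad i=1,\dots,N. \tag{1}
$$
Thus $f_i$ is a periodic Matérn field of smoothness $s$. The operator gains $\kappa$ derivatives, and we write $T_\theta=\Lambda^{-\kappa}Z_\theta$.

We let $\epsilon\to0$, with $N\ge1$ bounded by a fixed power of $1/\epsilon$. Set
$$
h=\epsilon^{1/\beta},\qquad n=h^{-d},\qquad \delta=(Nn)^{-1/2}.
$$
Signal and noise are comparable at frequency $1/h$, so $n$ is the order of the number of resolved modes per field.

The parameter set $\Theta\subset\mathbb R^m$ is compact and convex, the true value $\theta_0$ is interior, and the prior density is continuous and positive on $\Theta$. Let $P_\theta$ be the marginal law of $X=(X_1,\dots,X_N)$, let $p_\theta$ be its density relative to pure noise, and let $\Pi(\cdot\mid X)$ be the exact posterior. Let $\Pi_Q(\cdot\mid X)$ be the posterior obtained by replacing $P_\theta$ with the Gaussian law of the same mean and covariance.

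## 3. Bernstein–von Mises theorem

### 3.1. A general Bernstein–von Mises theorem

The first result applies to any sequence of models for which $\theta\mapsto p_\theta$ is continuously differentiable in $L^1$, with derivative $\dot\ell_\theta p_\theta$. Write $E_t$ for expectation under $\theta_0+\delta t$.

**Assumption 1.** There are numbers $R\to\infty$ with $R\delta\to0$, and statistics $G\in\mathbb R^m$ and $V\in\mathbb R^{m\times m}$, with $V$ symmetric and nonnegative-definite, such that:

- **1.1** $G$, $V$ and $V^{-1}$ are bounded in $P_{\theta_0}$-probability.
- **1.2** $R^{2m}\sup_{|t|\le R}E_t|\delta\dot\ell_{\theta_0+\delta t}-G+Vt|^2\to0$.
- **1.3** $\sup_{|t|\le1}E_t|\delta\dot\ell_{\theta_0+\delta t}|=o(R)$.
- **1.4** $\Pi(|\theta-\theta_0|>R\delta\mid X)\to0$ in $P_{\theta_0}$-probability.

**Proposition 1.** *Under Assumption 1, for every $t$ and in $P_{\theta_0}$-probability,*
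$$
\log\frac{p_{\theta_0+\delta t}}{p_{\theta_0}}-t^TG+\tfrac12t^TVt\to0,\qquad
\bigl\|\Pi(\cdot\mid X)-N(\theta_0+\delta V^{-1}G,\delta^2V^{-1})\bigr\|_{TV}\to0 .
$$

### 3.2. Bernstein–von Mises in hierarchical models

Let $\chi$ be smooth and non-increasing, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Put $\varphi(t)=\chi(t)-\chi(2t)$ and $\Delta_j=\varphi(2^{-j}\Lambda)$, and define
$$
\|y\|_{r,p}=\sup_{j\ge0}2^{jr}\|\Delta_jy\|_{L^p}.
$$
Then $\|\cdot\|_r=\|\cdot\|_{r,\infty}$ is the norm of the Hölder–Zygmund space $C^r$. We identify vectors in $\mathbb R^m$ with constant functions.

The sign $\lesssim$ hides a factor $h^{-o(1)}$ times a power of $1+\|f\|_r$, uniformly in $\theta$ and $f$. The power does not depend on $\epsilon$. The operator may depend on $\epsilon$, which will let us truncate exponential non-linearities.

We call a map $(\theta,f)\mapsto\Psi_\theta(f)$ from $\mathbb R^m\times C^r$ to $C^r$ *tame* if it is smooth and, for every $l\ge1$ and $p\in\{1,\infty\}$,
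$$
\|\Psi\|_r\lesssim1,\qquad \|D^l\Psi[y_1,\dots,y_l]\|_{r,p}\lesssim\|y_1\|_{r,p}\|y_2\|_r\cdots\|y_l\|_r .
$$
By the product and chain rules, products and compositions of tame maps are tame.

For a function $a(x,\nu)$ on $\mathbb T^d\times S^{d-1}$, let $a(x,D)y=\sum_{k\neq0}a(x,k/|k|)\,y[k]e^{ik\cdot x}$. We write $d\nu$ for the uniform probability measure on the sphere.

**Assumption 2.** For some $\eta>0$ and every $r\in[s/2,s)$:

- **2.1** $Z_\theta$ is a bijection of $C^r$ for all $\theta\in\mathbb R^m$. Both $Z_\theta$ and its inverse $H_\theta$ are tame.
- **2.2** There is a positive function $a_\theta(f;x,\nu)$, even in $\nu$, such that $a$, $1/a$ and each of their $\nu$-derivatives are tame uniformly in $\nu$, and
$$
\|\Delta_jZ_\theta(f)-a_\theta(f;x,D)\Delta_jf\|_{L^\infty}\lesssim2^{-j(r+\eta)},\qquad j\ge0. \tag{2}
$$

Condition (2) says that on fine scales the operator acts linearly, with an amplitude that depends on the field. We express the amplitude as a function of the output $z$ and define
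$$
A_\theta(z)=a_\theta(H_\theta(z)),\qquad \gamma_\theta(z)=\nabla_\theta\log A_\theta(z),
$$
$$
\mathcal I_\theta(z)=c_{d,\beta}\iint A_\theta(z)^{d/\beta}\,\gamma_\theta(z)\gamma_\theta(z)^T\,d\nu\,dx,\qquad
c_{d,\beta}=\frac2{(2\pi)^d}\int_{\mathbb R^d}\frac{d\zeta}{(1+|\zeta|^{2\beta})^2}. \tag{3}
$$
Let $z_i=Z_{\theta_0}(f_i)$ and $\bar{\mathcal I}=N^{-1}\sum_i\mathcal I_{\theta_0}(z_i)$. The last part of the assumption is identifiability.

- **2.3** The matrices $\bar{\mathcal I}$ and $\bar{\mathcal I}^{-1}$ are bounded in probability, and so is
$$
\sup_{\theta\in\Theta\setminus\{\theta_0\}}\frac{|\theta-\theta_0|}{\max_i\|A_\theta(z_i)-A_{\theta_0}(z_i)\|_{L^2(dx\,d\nu)}}.
$$

We next construct the centre of the normal approximation. Fix a small $\tau>0$ and a large integer $J$. For $\zeta\in\mathbb R^d$ put $\nu=\zeta/|\zeta|$ and $\lambda=(h^2+|\zeta|^2)^{1/2}$, and let
$$
\mathrm{Op}(\sigma)y=\sum_k\sigma(x,hk)\,y[k]e^{ik\cdot x},\qquad
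\psi_i=\chi(h^{i\tau}\lambda)-\chi(h^{-i\tau}\lambda),\qquad
\rho_\theta(z)=A_\theta(z)\lambda^{-\beta}.
$$
The function $\rho_\theta$ is the local signal-to-noise ratio. From one observed field $X$ we form
$$
\hat z=\chi(h\Lambda)\Lambda^\kappa X,\qquad Y=\epsilon^{-1}\mathrm{Op}(\psi_2)X.
$$
For a weight $w(z)=w(z;x,\zeta)$, set
$$
S_\theta[w]=\frac1n\Bigl(\langle Y,\mathrm{Op}(w(\hat z))Y\rangle-\operatorname{tr}\mathrm{Op}\bigl(w(\hat z)(1+\rho_\theta(\hat z)^2)\bigr)\Bigr).
$$
The local Whittle score is $S_\theta=S_\theta[w_\theta]$, where $w_\theta=\psi_1\gamma_\theta\rho_\theta^2(1+\rho_\theta^2)^{-2}$.

Let $P$ be the projection on the frequencies $|k|_\infty\le K=h^{-1+3\tau}$, and let $\hat g_\theta=PH_\theta(\hat z)$. Write $E_{\theta,g}$ for expectation in model (1) with $Pf$ fixed at $g$. Define
$$
\mu(\theta,g)=E_{\theta,g}S_\theta,\qquad
\mathcal B\Psi(\theta,g)=\Psi(\theta,g)-E_{\theta,g}\Psi(\theta,\hat g_\theta),
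$$
$$
U_\theta(X)=S_\theta-\sum_{j=0}^{J-1}\mathcal B^j\mu(\theta,\hat g_\theta). \tag{4}
$$
All expectations in (4) are over forward simulations. Finally, put $\bar U_\theta=N^{-1}\sum_iU_\theta(X_i)$ and
$$
\hat\Theta=\Bigl\{\theta\in\Theta:\max_i\sup_{\theta'\in\Theta}\bigl|S_\theta[\varphi(\lambda)A_{\theta'}^2](X_i)\bigr|\le h^{\sqrt\tau}\Bigr\}.
$$
Let $\hat\theta$ minimise $|\bar U_\theta|$ over $\hat\Theta$, with an arbitrary value if this set is empty, and let $\hat{\mathcal I}=N^{-1}\sum_i\mathcal I_{\hat\theta}(\hat z_i)$.

**Theorem 1.** *Suppose that Assumption 2 holds. Choose $\tau$ sufficiently small and then $J$ sufficiently large, and let $G=\bar U_{\theta_0}/\delta$. Under $\theta_0$:*

*(i) For every $t\in\mathbb R^m$,*
$$
\log\frac{p_{\theta_0+\delta t}}{p_{\theta_0}}=t^TG-\tfrac12t^T\bar{\mathcal I}t+o_P(1).
$$
*Moreover $\bar{\mathcal I}^{-1/2}G\rightsquigarrow N(0,I)$, asymptotically independently of $\bar{\mathcal I}$.*

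*(ii) $\hat\theta=\theta_0+\delta\bar{\mathcal I}^{-1}G+o_P(\delta)$ and $\hat{\mathcal I}=\bar{\mathcal I}+o_P(1)$.*

*(iii) $\bigl\|\Pi(\cdot\mid X)-N\bigl(\hat\theta,(Nn\hat{\mathcal I})^{-1}\bigr)\bigr\|_{TV}\to0$ in probability.*

The optimal rate is thus $N^{-1/2}\epsilon^{d/(2s+2\kappa+d)}$, and equal-tailed credible intervals of the exact posterior have asymptotically correct coverage. When $\bar{\mathcal I}$ converges in law, (i) is local asymptotic mixed normality, and (ii) makes $\hat\theta$ efficient in the sense of [13].

### 3.3. The misspecified posterior

**Assumption 3.** The number $N$ and the operator do not depend on $\epsilon$, and:

- **3.1** The field $Z_\theta(f)$ is stationary. For $\theta\in\Theta$, the maps $Z$ and $a$ satisfy the bounds in Assumptions 2.1 and 2.2, with hidden factors of the form $Ce^{C\|f\|_r}$. Invertibility is not required.
- **3.2** $\Sigma_\theta(k)=\langle k\rangle^{2\alpha}\operatorname{Var}Z_\theta(f)[k]$ is bounded away from zero in $k$ and $\theta\in\Theta$.

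Define the expected and realised squared amplitudes by
$$
v_\theta(\nu)=E\int a_\theta(f;x,\nu)^2dx,\qquad \bar v(\nu)=\frac1N\sum_i\int a_{\theta_0}(f_i;x,\nu)^2dx.
$$
With $\varsigma=d/(2\beta)\in(0,1)$, let
$$
\mathcal M(\theta)=\int\bigl[(1-\varsigma)v_\theta^{\varsigma}+\varsigma\,\bar v\,v_\theta^{\varsigma-1}\bigr]d\nu .
$$

**Theorem 2.** *Under Assumption 3, $\Pi_Q(\mathcal M(\theta)>\min_\Theta\mathcal M+t\mid X)\to0$ in probability for every $t>0$. If $\theta_0$ is almost surely not a minimiser of $\mathcal M$, then $\Pi_Q$ is inconsistent, and its highest-density credible sets of any level below one cover $\theta_0$ with probability tending to zero.*

The integrand of $\mathcal M$ has derivative $\varsigma(1-\varsigma)v^{\varsigma-2}(v-\bar v)$ in $v=v_\theta$. The Gaussian likelihood therefore matches the expected amplitude to the realised one. It mistakes a fluctuation of the field for a change in the parameter.

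## 4. Applications

Both examples have the form $T_\theta(f)=u$, where
$$
L_\theta u=F_\theta(f,u) \tag{5}
$$
for a smooth function $F$ on $\mathbb R^m\times\mathbb R^2$. We distinguish two cases.

- **(a)** $L_\theta=\Lambda^\kappa$, and $F$ does not depend on $u$.
- **(b)** $\kappa=2$ and $L_\theta=-\nabla\cdot\Gamma_\theta\nabla$. The symmetric matrices $\Gamma_\theta$ are uniformly positive-definite and bounded, with bounded derivatives of each order in $\theta$.

**Lemma 1.** *Suppose that $F$ and each of its derivatives are bounded by $h^{-o(1)}$ times a power of $1+|f|+|u|$. Suppose also that $\partial_fF\ge h^{o(1)}$ and, in case (b), that $-\partial_uF\ge h^{o(1)}$. Then Assumptions 2.1 and 2.2 hold with $\eta=\min(s,1)/4$. The amplitude is $a=\partial_fF$ in case (a) and $a=\partial_fF/(\nu^T\Gamma_\theta\nu)$ in case (b).*

In the corollaries $d\ge1$ and $s>0$ are arbitrary. The estimator is built from the truncated operator of Section 6.2. The likelihoods and posteriors are those of the stated models.

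### 4.1. Lognormal fields

Lognormal fields are a standard model for the matter density in cosmology [5]. Let $\kappa\ge0$, let $\Theta\subset(0,\infty)^2$ be a rectangle, and let
$$
T_\theta(f)=\Lambda^{-\kappa}\bigl(e^{\theta_1f}-\theta_2\bigr).
$$

**Corollary 1.** *The conclusions of Theorem 1 hold with $A_\theta(z)=\theta_1(z+\theta_2)$. For fixed $N$, the marginal of $\theta_1$ under $\Pi_Q$ concentrates at the admissible value $\theta_1^*$ nearest to the positive solution of*
$$
\theta_1^2e^{2\theta_1^2\operatorname{Var}f(0)}=\frac{\theta_{0,1}^2}N\sum_i\int e^{2\theta_{0,1}f_i}dx .
$$
*Almost surely $\theta_1^*\ne\theta_{0,1}$.*

**Remark 1.** Suppose that a second experiment observes $\theta_1f$ in small noise, for the same field $f$. Its Gaussian likelihood is exact, and by Theorem 2 its posterior concentrates at $\theta_{0,1}$. The equal-tailed intervals for $\theta_1$ from the two Gaussian analyses are therefore disjoint with probability tending to one. Gaussian misspecification alone can thus produce the kind of disagreement that motivated [15]. We make no claim that it explains any particular data set.

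### 4.2. Schrödinger equation

Let $T_\theta(f)=u$ solve
$$
-\nabla\cdot(\Gamma\nabla u)+e^{-\theta_1f}u=\theta_2\quad\text{on }\mathbb T^d.
$$
The parameter $\theta=(\theta_1,\theta_2,\Gamma)$ consists of a coupling constant $\theta_1>0$, a source strength $\theta_2>0$, and a positive-definite diffusion matrix normalised by $\operatorname{tr}\Gamma=d$.

**Corollary 2.** *The conclusions of Theorem 1 hold with*
$$
A_\theta=\frac{\theta_1\bigl(\theta_2+\nabla\cdot(\Gamma\nabla u)\bigr)}{\nu^T\Gamma\nu},\qquad u=\Lambda^{-2}z.
$$
*In particular, one realisation determines all of $\theta$ at the optimal rate $\epsilon^{d/(2s+d+4)}$. For fixed $N$, the posterior $\Pi_Q$ is inconsistent and the coverage of its highest-density credible sets tends to zero.*

**Remark 2.** Our proofs use a periodic domain, a known smoothness $s$, and a non-vanishing amplitude. They do not cover boundary parameters or degenerate linearisations, such as that of the square integral operator in [15]. We have not studied the estimator numerically.

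## 5. Proofs of the hierarchical theorems

### 5.1. Notation and local linearisation

Put $r=s-\tau^2$. The exponents $c,C>0$ depend only on $d,s,\kappa,\eta$. In particular, they depend neither on $\tau$ nor on the order of a derivative in $(\theta,f,W)$. Finitely many occur, so for small $\tau$ a factor $h^{-C\tau}$ can be absorbed into $h^c$ by decreasing $c$. The exponent $e>0$ may depend on $\tau$.

Until Section 5.4 we consider one field, generated under an arbitrary $\theta$ by $\omega=(\xi,W)$. The Cameron–Martin space of $\omega$ is $\mathbb H=L^2\times L^2$. Let
$$
\|\omega\|_{(p)}=\|\Lambda^{-\alpha}\xi\|_{r,p}+h^{d/2}\|(1+h^2\Lambda^2)^{-\alpha/2}W\|_{L^p}.
$$
From now on $\lesssim$ and $O(\cdot)$ hide $h^{-o(1)}$ times a power of $1+\|\omega\|_{(\infty)}$. These are deterministic bounds, valid for all $\omega$ of finite norm. Tameness of maps of $(\theta,\omega)$ is defined with the norms $\|\cdot\|_{(p)}$, and for values in $L^\infty$ with the $L^p$-norms.

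We write $\Psi=O_M(b)$ if $(E|\Psi|^p)^{1/p}\le h^{-o(1)}b$ for every $p<\infty$, uniformly in $\theta$. Then $\|\omega\|_{(\infty)}=O_M(1)$. Indeed, $\Delta_jf(x)$ has variance of order $2^{-2js}$, and $\Lambda^\iota$ applied to the normalised noise field has pointwise variance of order $h^{-2\iota}$ for every small $\iota>0$. The claim follows by Sobolev embedding.

Let $z=Z_\theta(f)$, $g=Pf$ and $\bar z=Z_\theta(g)$. The projection $P$ has norm of order $(\log K)^d$ on $L^1$ and $L^\infty$. The noise part of $\hat z$ has $\|\cdot\|_{q,p}$-norm at most a constant times $h^{s-q}\|\omega\|_{(p)}$. Hence $\hat z$, $\bar z$ and $\hat g_\theta$ are tame, and
$$
\|\hat z-z\|_{s/2}\lesssim h^{r-s/2},\qquad \|\bar z-z\|_{s/2}\lesssim h^c,\qquad
\|\hat g_\theta-g\|_r\lesssim(Kh)^{r-s/2}\le h^{\tau s}. \tag{6}
$$
The last bound uses $\hat g_\theta-g=P(H_\theta(\hat z)-H_\theta(z))$ and $\|Py\|_r\lesssim K^{r-s/2}\|y\|_{s/2}$.

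We write $a,\gamma$ for $A_\theta(z),\gamma_\theta(z)$, and $\bar a,\bar\gamma,\bar\rho$ for the values of $A_\theta,\gamma_\theta,\rho_\theta$ at $\bar z$.

A *symbol* is a real, possibly matrix-valued function $\sigma(x,\zeta)$ that is even in $\zeta$, is supported in $h^{C\tau}\le|\zeta|\le h^{-C\tau}$, and satisfies $\|\partial_\zeta^l\sigma(\cdot,\zeta)\|_{s/2}\lesssim h^{-C\tau}$ for $|l|\le d+2$. By Lemma 4, the operators $\mathrm{Op}(\sigma)$ multiply and transpose like their symbols, up to errors of norm $O(h^c)$. By (6), coefficients evaluated at $z$, $\bar z$ and $\hat z$ can be exchanged at the same cost. We write $y\approx y'$ for $\|y-y'\|_{L^\infty}\lesssim h^c\sqrt n$.

Fix a coordinate of $\theta$ and denote its partial derivative by a dot. Let $DZ$ and $Da$ be derivatives in $f$, and put $b=(DZ)^{-1}\dot Z=-\dot H_\theta(z)$. Then $b$ is tame and $\dot a_\theta(f)-Da\,b=a\gamma$.

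The function inside the norm in (2), multiplied by $2^{jr}$, is $O(2^{-j\eta})$ and has second derivative $O(1)$ in $(\theta,f)$. Inequality (16), with $l=2$ and step $2^{-j\eta/2}$, bounds its first derivative. In the direction $(t,y)$ this gives
$$
\bigl\|\Delta_j(t\dot Z+DZ\,y)-a(x,D)\Delta_jy-(t\dot a+Da\,y)(x,D)\Delta_jf\bigr\|_{L^\infty}
\lesssim2^{-j(r+\eta/2)}(|t|+\|y\|_r). \tag{7}
$$
For $(t,y)=(1,-b)$, this compares $a(x,D)\Delta_jb$ with $(a\gamma)(x,D)\Delta_jf$.

Sum (2) and this comparison over the blocks that meet the support of a scalar symbol $\sigma$. Apply $h^{-\alpha}\mathrm{Op}(\sigma\lambda^\alpha)$ to the first sum and $h^{-\alpha}\mathrm{Op}(\sigma\lambda^\alpha/a)$ to the second. Lemma 4 then yields
$$
\mathrm{Op}(\sigma)\Lambda^\alpha z\approx\mathrm{Op}(\sigma\bar a)\xi,\qquad
\mathrm{Op}(\sigma)\Lambda^\alpha b\approx\mathrm{Op}(\sigma\bar\gamma)\xi. \tag{8}
$$

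### 5.2. The corrected score

Let $\sigma$ be a $2\times2$ symbol that is supported in the support of $\psi_1$ and depends on $\omega$ only through $g$. Put
$$
M[\sigma]=\mathrm{Op}(\psi_2)\mathrm{Op}(\sigma),\qquad Q[\sigma]=\langle\omega,M[\sigma]\omega\rangle-\operatorname{tr}M[\sigma].
$$
The operator $M[\sigma]$ has finite rank and trace $\operatorname{tr}\mathrm{Op}(\sigma)$. It annihilates the frequencies in the range of $P$, and its range is orthogonal to them. Hence, given $g$, the variable $Q[\sigma]$ is a centred Gaussian quadratic form. For the same reason it equals the Skorokhod integral $\nabla^*(M[\sigma]\omega)$.

For each coordinate of $\theta$, let
$$
\sigma_*=\frac{\psi_1\bar\gamma}{(1+\bar\rho^2)^2}\begin{pmatrix}\bar\rho^4&-\bar\rho\\ \bar\rho+2\bar\rho^3&\bar\rho^2\end{pmatrix},
$$
and collect the variables $Q[\sigma_*]$ in a vector $Q$. Direct multiplication gives
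$$
(\bar\rho,1)\,\sigma_*=\psi_1(\bar\gamma\bar\rho,0),\qquad
\tfrac12(\sigma_*+\sigma_*^T)=w_\theta(\bar z)\,(\bar\rho,1)^T(\bar\rho,1). \tag{9}
$$
The first identity will link $Q$ to the true score, and the second links it to the data.

**Lemma 2.**

*(i) $\operatorname{Cov}(Q/\sqrt n\mid g)=\mathcal I_\theta(z)+O(h^e)$ and $Q=O_M(\sqrt n)$.*

*(ii) $U_\theta-Q/n=O_M(h^c/\sqrt n)$ and $|EU_\theta|\lesssim h^d/N$.*

*(iii) For fixed data, $\partial_\theta U_\theta+\mathcal I_\theta(\hat z)=O_M(h^e)$ and $\sup_{\theta'}|\partial^2_{\theta'}U_{\theta'}|\lesssim h^{-C\tau}$.*

*(iv) $S_\theta[\varphi A_{\theta'}^2]=O_M(h^c)$, uniformly in $\theta'$.*

*Proof.* The conditional variance of $Q[\sigma]$ is twice the squared Hilbert–Schmidt norm of the symmetric part of $M[\sigma]$. Lemma 4 and (9) therefore give
$$
\operatorname{Cov}(Q/\sqrt n\mid g)=\frac2{(2\pi)^d}\iint\psi_1^2\,\bar\gamma\bar\gamma^T\frac{\bar\rho^4}{(1+\bar\rho^2)^2}\,d\zeta\,dx+O(h^c). \tag{10}
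$$
Without the cut-off the integrand is $O(1\wedge|\zeta|^{-4\beta})$. Replacing $\lambda$ by $|\zeta|$ and removing $\psi_1$ thus costs $O(h^e)$. Rescaling the radial variable by $\bar a^{1/\beta}$ gives (3). Since all moments of a Gaussian quadratic form are bounded by multiples of its standard deviation, (i) follows. Likewise $Q[\sigma]=O_M(h^{-C\tau}\sqrt n)$ in general.

Let $w$ be a coordinate of $w_\theta$ or $\partial_\theta w_\theta$, or let $w=\varphi A^2_{\theta'}$. By (8),
$$
Y=\mathrm{Op}(\psi_2\lambda^{-\beta})\Lambda^\alpha z+\mathrm{Op}(\psi_2)W\approx\mathrm{Op}\bigl(\psi_2(\bar\rho,1)\bigr)\omega .
$$
Inserting this in $S_\theta[w]$ and applying Lemma 4, we obtain
$$
S_\theta[w]=n^{-1}Q\bigl[w(\bar z)(\bar\rho,1)^T(\bar\rho,1)\bigr]+O(h^c)=O_M(h^c). \tag{11}
$$
This proves (iv). Lemma 4 also gives $Q[\sigma]-Q[\sigma^T]=O(nh^c)$. By (9), therefore,
$$
S_\theta-Q/n=O(h^c). \tag{12}
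$$

We claim that $h^{C\tau}S_\theta[w]$ and $h^{C\tau}Q/n$ are tame, also when the parameter generating the data is a separate argument. The rational functions of $\rho$ that occur remain bounded under any number of applications of $\rho\partial_\rho$. So the kernels in Lemma 4, multiplied by $h^{C\tau}(1+|y|)^{d+2}$, are tame uniformly in $y$. The fields $Y$ and $\mathrm{Op}(\psi_2)\omega$, multiplied by $h^{C\tau}/\sqrt n$, are tame as well. Both functionals are integrals of products of these quantities. In any derivative, we bound the factor containing the first direction in $L^1$ and the other factors in $L^\infty$. This proves the claim.

Consequently $h^{C\tau}\mu$ is tame, and $|\mu|\lesssim h^c$ by (12). Because $\hat g_\theta$ is tame, every $h^{C\tau}\mathcal B^j\mu$ is tame with the same $C$. If $|\mathcal B^j\mu|\lesssim h^q$, then Lemma 5(i) bounds its derivative by $h^{q-\tau s/2}$. The last bound in (6) then gives $|\mathcal B^{j+1}\mu|\lesssim h^{q+\tau s/2}$. Thus
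$$
|\mathcal B^j\mu|\lesssim h^{c+j\tau s/2}.
$$
The sum in (4) telescopes under $E_{\theta,g}$, so that
$$
E_{\theta,g}U_\theta=\mu-(1-\mathcal B)\sum_{j<J}\mathcal B^j\mu=\mathcal B^J\mu=O(h^d/N)
$$
for large $J$. Lemma 5(ii), applied to $U_\theta-Q/n$, now proves (ii).

For (iii), differentiation gives
$$
\partial_\theta S_\theta=S_\theta[\partial_\theta w_\theta]-n^{-1}\operatorname{tr}\mathrm{Op}\bigl(2w_\theta\rho_\theta^2\gamma_\theta^T\bigr),
$$
with coefficients at $\hat z$ and the trace taken entrywise. The first term is $O_M(h^c)$ by (11). The normalised trace is $\mathcal I_\theta(\hat z)+O(h^e)$, as in (10). The correction in (4) has derivative $O(h^c)$ by Lemma 5(i). The bound on the second derivative follows from tameness. ∎

### 5.3. The true score

Given $f$, the model is a Gaussian shift whose mean is smooth in $\theta$, with polynomial bounds. Integrating over $f$ shows that $\theta\mapsto p_\theta$ is continuously differentiable in $L^1$, with a centred score $\dot\ell_\theta$.

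**Lemma 3.** *For one observed field, $E|\dot\ell_\theta-nU_\theta|^2\lesssim nh^e$.*

*Proof.* Fix a coordinate of $\theta$. For $\mathsf v=(\mathsf v_1,\mathsf v_2)\in\mathbb H$, put
$$
\mathcal L\mathsf v=DZ\,\Lambda^{-\alpha}\mathsf v_1+\epsilon\Lambda^\kappa\mathsf v_2.
$$
This is the derivative of $\Lambda^\kappa X$ in the direction $\mathsf v$. Suppose that a vector field $\mathsf v(\omega)$ in the domain of $\nabla^*$ satisfies $\mathcal L\mathsf v=\dot Z$. For every smooth, compactly supported function $\Phi$ of finitely many coefficients, integration by parts gives $\partial_\theta E\Phi(X)=E[\Phi(X)\nabla^*\mathsf v]$. Hence $\dot\ell_\theta=E(\nabla^*\mathsf v\mid X)$.

Let $\mathsf v^*=M[\sigma_*]\omega$. We shall find a solution of $\mathcal L\mathsf v=\dot Z$ for which $\mathsf v-\mathsf v^*$ and its first derivative are $O(h^e\sqrt n)$ in $\mathbb H$. By (15), the variable $\nabla^*\mathsf v-Q$ then has $L^2$-norm $O(h^e\sqrt n)$. Since $U_\theta$ is a function of $X$, the lemma follows from Lemma 2(ii) and Jensen's inequality.

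Split $b=b_-+b_0+b_+$, where
$$
b_-=\chi(h^{1-\tau}\Lambda)b,\qquad b_0=\mathrm{Op}(\psi_1)b,\qquad b_+=(1-\chi(h^{1+\tau}\Lambda))b.
$$
Define
$$
y_0=b_0-\Lambda^{-\alpha}\mathsf v_1^*,\qquad y_1=\epsilon\Lambda^\kappa\mathsf v_2^*,\qquad y_*=DZ\,y_0-y_1=DZ\,b_0-\mathcal L\mathsf v^*.
$$
With the right inverse $\mathcal E$ of $\mathcal L$ from Lemma 6, set
$$
\mathsf v=\mathsf v^*+(\Lambda^\alpha b_-,0)+\mathcal E(DZ\,b_+)+\mathcal Ey_* .
$$
Then $\mathcal L\mathsf v=DZ\,b=\dot Z$. The second and third terms satisfy
$$
\|\Lambda^\alpha b_-\|_{L^2}\lesssim h^{(1-\tau)(r-\alpha)}\le\sqrt n\,h^{\tau d/2-\tau^2},
$$
$$
\|\mathcal E(DZ\,b_+)\|_{\mathbb H}\lesssim h^{s/2-\alpha-C\tau^2}h^{(1+\tau)(r-s/2)}\le\sqrt n\,h^{\tau s/2-C\tau^2}.
$$
Their derivatives obey the same bounds, which are $O(h^e\sqrt n)$ for small $\tau$. By Lemma 6 it remains to show that $y_*$ and its derivative are $O(h^c)$ in $C^r$.

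The functions $y_0,y_1$ have frequencies in the support of $\psi_2$. They and all their derivatives in $\omega$ are $O(h^{s-C\tau})$ in $L^\infty$. So $y_0$, $y_1$ and $y_*$, with all derivatives, are $O(h^{s-q-C\tau})$ in $C^q$ for $q\in\{s/2,r\}$. For $2^j\le h^{-1/2}$, the case $q=s/2$ already gives
$$
2^{jr}\|\Delta_jy_*\|_{L^\infty}\lesssim h^{s/4-C\tau}.
$$
For $2^j>h^{-1/2}$, apply (7) with $(t,y)=(0,y_0)$. As $Da\,y_0=O(\|y_0\|_{s/2})$, we obtain
$$
\Delta_jy_*=a(x,D)\Delta_jy_0-\Delta_jy_1+O(2^{-jr}h^c).
$$
The two leading terms vanish unless the block meets the support of $\psi_2$. In that case $\Delta_j=\mathrm{Op}(\varphi_j)$ for a symbol $\varphi_j$. Let $\sigma_{*1},\sigma_{*2}$ be the rows of $\sigma_*$. By (8), Lemma 4 and the identity $\bar a\lambda^{-\alpha}=\bar\rho\lambda^\kappa$,
$$
h^{-\alpha}a(x,D)\Delta_jy_0\approx\mathrm{Op}\bigl(\varphi_j\lambda^\kappa\bar\rho\,[\psi_1(\bar\gamma,0)-\sigma_{*1}]\bigr)\omega,\qquad
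h^{-\alpha}\Delta_jy_1\approx\mathrm{Op}(\varphi_j\lambda^\kappa\sigma_{*2})\omega .
$$
The right sides coincide by the first identity in (9). The leading terms therefore differ by $O(h^{s+c})$, which is $O(2^{-jr}h^c)$ for these $j$. Thus $\|y_*\|_r\lesssim h^c$, and Lemma 5(i) bounds the derivative. ∎

### 5.4. Proof of Theorem 1

We verify Assumption 1 with $V=N^{-1}\sum_i\mathcal I_{\theta_0}(\hat z_i)$ and $R=h^{-\iota}$ for a small $\iota>0$. Since $N$ is polynomially bounded, $\max_i\|\omega_i\|_{(\infty)}=O_M(1)$.

The errors in Lemmas 2(ii) and 3 are independent across $i$, and their means are controlled by the bound on $EU_\theta$. The Marcinkiewicz–Zygmund inequality therefore gives, under $\theta$,
$$
\bar U_\theta/\delta=\delta\sum_iQ_i+O_M(h^c)=O_M(1),\qquad E|\delta\dot\ell_\theta-\bar U_\theta/\delta|^2\lesssim h^e. \tag{13}
$$
This implies *Assumption 1.3*.

*Assumption 1.1.* We have $G=\delta\sum_iQ_i+o_P(1)$ and, by (6), $V=\bar{\mathcal I}+o_P(1)$. Given $g_1,\dots,g_N$, every fixed linear combination of the coordinates of $\delta\sum_iQ_i$ is a centred Gaussian quadratic form with eigenvalues $O(\delta h^{-C\tau})=o_P(1)$. The conditional covariance matrix is $\bar{\mathcal I}+o_P(1)$. By Lyapunov's theorem the conditional law is asymptotically normal with that covariance. Together with Assumption 2.3, this proves Assumption 1.1 and the distributional statement in (i).

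*Assumption 1.2.* Let $\theta=\theta_0+\delta t$ with $|t|\le R$. Expand $\bar U_{\theta_0}$ around $\theta$ and use Lemma 2(iii). Under $\theta$,
$$
\bar U_\theta/\delta=G-Vt+O_M\bigl(Rh^e+\delta R^2h^{-C\tau}\bigr).
$$
With (13), this gives the assumption for small $\iota$.

*Assumption 1.4.* The statistics defining $\hat\Theta$ are Lipschitz in $(\theta,\theta')$ with constant $O(h^{-C\tau})$. Apply Lemma 2(iv), Markov's inequality, and a union bound over $i$ and a polynomial net of values $\theta'$. Together with (13), this gives
$$
\sup_{\theta\in\Theta}P_\theta\bigl(\theta\notin\hat\Theta\text{ or }|\bar U_\theta|>R^{1/2}\delta\bigr)=O(h^\infty),
$$
where $O(h^\infty)$ means smaller than every power of $h$. By Lemma 7, under $\theta_0$ the posterior concentrates on
$$
\{\theta\in\hat\Theta:|\bar U_\theta|\le R^{1/2}\delta\}. \tag{14}
$$
The Lipschitz bound also shows that $\hat\Theta$ contains the ball of radius $R\delta$ around $\theta_0$, with probability tending to one.

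On that event, take $\theta\in\hat\Theta$ and $w=\varphi\,(A_\theta^2-A_{\theta_0}^2)$. For each observed field,
$$
4h^{\sqrt\tau}\ge S_{\theta_0}[w]-S_\theta[w]
=n^{-1}\operatorname{tr}\mathrm{Op}\Bigl(\varphi\lambda^{-2\beta}\bigl(A_\theta(\hat z_i)^2-A_{\theta_0}(\hat z_i)^2\bigr)^2\Bigr).
$$
Lemma 4(iii), the bound $1/A\lesssim1$ and (6) give $\|A_\theta(z_i)-A_{\theta_0}(z_i)\|_{L^2}\lesssim h^{\sqrt\tau/2}$. By Assumption 2.3, all of $\hat\Theta$ then lies within distance $h^{\sqrt\tau/3}$ of $\theta_0$, with probability tending to one. Since $\sqrt\tau/3>C\tau$, Lemma 2(iii) yields
$$
\bar U_\theta=\delta G-(V+o_P(1))(\theta-\theta_0),\qquad\text{uniformly in }\theta\in\hat\Theta.
$$
The set (14) is therefore within distance $O_P(R^{1/2}\delta)$ of $\theta_0$, which proves Assumption 1.4.

The same expansion shows that $\bar U_\theta=o_P(\delta)$ at $\theta_0+\delta V^{-1}G$, a point that lies in $\hat\Theta$ with probability tending to one. Hence $\bar U_{\hat\theta}=o_P(\delta)$, and (ii) follows. Proposition 1 now gives (i) and (iii). ∎

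### 5.5. Proof of Theorem 2

We take $N=1$; for larger $N$ the log-likelihoods are added. Choose $r\in[3s/4,s)$ with $r+\eta>s$. For an integer $L$, put
$$
y_\theta=\Lambda^\alpha Z_\theta(f),\qquad a^L=\chi(\Lambda/L)\,a_\theta(\chi(\Lambda/L)f),\qquad y_\theta^L=a^L(x,D)\xi.
$$
The difference $a^L-a$ and its $\nu$-derivatives are bounded by $L^{-s/4}$ times a variable with all moments. The operator $a^L(x,D)$ shifts frequencies by at most $2L$. For fixed $L$ it therefore commutes with $\Delta_j\Lambda^{-\alpha}$ up to a relative error of order $2^{-j}$. Since $E\|\Delta_jf\|_{L^2}^4\le C2^{-4js}$, condition (2) gives
$$
\limsup_{t\to\infty}\ \sup_\theta\ t^{-d}\sum_{|k|\le t}E|y_\theta[k]-y_\theta^L[k]|^2\le CL^{-s/2}.
$$
Condition on $\xi[k]$ for $|k|\le2L$. The variables $y^L_\theta[k]$ with $|k|>4L$ are then centred Gaussian, with variances $\int a^L(x,k/|k|)^2dx+o(1)$ as $|k|\to\infty$. Those at $k$ and $k'$ are independent if both $|k-k'|$ and $|k+k'|$ exceed $4L$.

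Put $\lambda_k=h\langle k\rangle$, $w_k=(1+\lambda_k^{2\beta})^{-1}$ and
$$
B_k=(1-w_k)|X[k]|^2/\epsilon^2=\bigl|\sqrt{w_k}\,y_{\theta_0}[k]+\sqrt{1-w_k}\,W[k]\bigr|^2 .
$$
Below, sums run over $k\ne0$, and $v_\theta,\bar v$ are evaluated at $k/|k|$. Replacing $y$ by $y^L$, and letting first $h\to0$ and then $L\to\infty$, we obtain three facts.

- **(A)** $\sup_\theta n^{-1}\sum_kw_k(1+\lambda_k)^s|\Sigma_\theta(k)-v_\theta|\to0$. This follows by summing over dyadic shells, as $2\beta-s>d$.
- **(B)** $\lim_{t\to\infty}\limsup_{h\to0}n^{-1}\sum_kEB_k1\{B_k>t(1+\lambda_k)^s\}=0$. Here we use that $y^L[k]$ and $W[k]$ have bounded moments of every order.
- **(C)** $n^{-1}\sum_kc_k\bigl(B_k-1-(\bar v-1)w_k\bigr)\to0$ in probability for deterministic $|c_k|\le Cw_k$. This is the conditional Chebyshev inequality.

By stationarity the covariance of $X$ is diagonal in the Fourier basis. The frequency $k=0$ contributes $O_P(1)$ to log-likelihood ratios, uniformly in $\theta$. Apart from this and a term free of $\theta$, minus twice the Gaussian log-likelihood is $\sum_k\phi_k(\Sigma_\theta(k))$, where
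$$
\phi_k(v)=\log(1+(v-1)w_k)+B_k\bigl((1+(v-1)w_k)^{-1}-1\bigr).
$$
For $v,v'$ bounded away from zero,
$$
|\phi_k(v)-\phi_k(v')|\le Cw_k|v-v'|+CB_k\min(1,w_k|v-v'|).
$$
By (A), (B) and Assumption 3.2, we may replace $\Sigma_\theta(k)$ by $v_\theta$ at a cost $o_P(n)$, uniformly in $\theta$. By (C) and Riemann summation, the resulting sum divided by $n$ converges, up to a term free of $\theta$, to
$$
(2\pi)^{-d}\int\Bigl[\log(1+v_\theta|\zeta|^{-2\beta})+\frac{\bar v-v_\theta}{|\zeta|^{2\beta}+v_\theta}\Bigr]d\zeta .
$$
The convergence is uniform because $v_\theta$ is Lipschitz in $\theta$.

The radial integral of the logarithm is a constant times $v_\theta^\varsigma$. The radial integral of the second term is $\bar v-v_\theta$ times the derivative of this expression in $v_\theta$. So the limit is a positive multiple of $\mathcal M(\theta)$.

As the prior density is bounded above and below, the posterior density tends to zero uniformly on $\{\mathcal M>\min\mathcal M+t\}$. This proves the first claim. If $\theta_0$ is not a minimiser, it has a neighbourhood inside such a set. Moreover, the points where the density is at most its value at $\theta_0$ have total posterior mass tending to zero. This proves the second claim. ∎

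## 6. Proofs for the applications

### 6.1. Proof of Lemma 1

Composition with a smooth function whose derivatives grow polynomially is tame, by the product and composition bounds of Section 7. This proves tameness of $Z_\theta$ in case (a).

In case (b), the constants $\pm\|F_\theta(f,0)\|_{L^\infty}/\inf|\partial_uF|$ are a supersolution and a subsolution of (5). Hence there is a solution with $\|u\|_{L^\infty}\lesssim1$, and it is unique by monotonicity. Iterating $u=(1+L_\theta)^{-1}(F+u)$ gives $\|u\|_{r+2}\lesssim1$.

The linearisation is $L_\theta+V$, where now $V=-\partial_uF$. Its inverse has norm at most $1/\inf V$ on $L^\infty$ by the maximum principle, and on $L^1$ by symmetry. If $(L_\theta+V)y=y'$, then iterating $y=(1+L_\theta)^{-1}(y'+(1-V)y)$ gives $\|y\|_{r+2,p}\lesssim\|y'\|_{r,p}$. By the implicit function theorem $u$ is smooth in $(\theta,f)$. Each of its derivatives is $(L_\theta+V)^{-1}$ applied to a sum of products involving only derivatives of lower order. Tameness of $Z_\theta=\Lambda^2u$ follows by induction.

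In both cases, $H_\theta(z)$ is found by putting $u=\Lambda^{-\kappa}z$ and solving (5) pointwise for $f$. The inverse of $F_\theta(\cdot,u)$ has derivatives of polynomial growth, so $H_\theta$ is tame. So are $a$ and $1/a$.

It remains to prove (2), for which large $j$ suffice. Write $Z=\mathsf M\tilde F(\mathsf u)$. In case (a), $\mathsf u=f$, $\mathsf M=1$ and $\tilde F=F$. In case (b), $\mathsf u=(f,u)$, $\mathsf M=\Lambda^2(1+L_\theta)^{-1}$ and $\tilde F=F+u$. With $\mathsf u_0=\chi(2^{-3j/4}\Lambda)\mathsf u$, Taylor's formula gives
$$
\tilde F(\mathsf u)=\bigl[\tilde F(\mathsf u_0)-\nabla\tilde F(\mathsf u_0)\cdot\mathsf u_0\bigr]+\nabla\tilde F(\mathsf u_0)\cdot\mathsf u+O(2^{-3jr/2}).
$$
Smooth functions of $\mathsf u_0$ have $l$th spatial derivatives $O(2^{3jl/4})$. Their parts above frequency $2^{j-4}$ are therefore smaller than every power of $2^{-j}$. Up to such errors, $\mathsf M\Delta_j$ annihilates the bracket and sees only $\sum_{|i-j|\le3}\Delta_i\mathsf u=O(2^{-jr})$ in the second term.

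The kernel of $\mathsf M\Delta_j$ has first moment $O(2^{-j})$. Commuting it with $\nabla\tilde F(\mathsf u_0)$ therefore costs $O(2^{-j/4-jr})$. Replacing $\mathsf u_0$ by $\mathsf u$ costs $O(2^{-7jr/4})$. Finally, in case (b), $\Delta_ju=O(2^{-j(r+2)})$, and $\mathsf M$ differs from the multiplier $1/(\nu^T\Gamma_\theta\nu)$ by one of order $-2$. This proves (2). ∎

All constants in this proof are polynomial in the assumed bounds on $F$ and in the reciprocals of the assumed lower bounds.

### 6.2. Proofs of Corollaries 1 and 2

Here $F=e^{\theta_1f}-\theta_2$ or $F=\theta_2-e^{-\theta_1f}u$. We extend the models to $\theta\in\mathbb R^m$ by a smooth map into a compact admissible set that is the identity near $\Theta$ and constant far from it.

*Truncation.* For $R\ge1$, choose smooth $\chi_1,\chi_2$ with derivatives in $[0,1]$. The first is the identity on $[-R,R]$ and takes values in $[-2R,2R]$. The second is the identity on $[e^{-CR},e^{CR}]$ and takes values in $[e^{-CR}/2,2e^{CR}]$. Their derivatives of each order can be taken to grow at most exponentially in $R$. Let
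$$
F^R=F(\chi_1(f),\chi_2(u))+R^{-1}(f-\chi_1(f))-(u-\chi_2(u)),
$$
omitting the last term in the lognormal model. Then $F^R$ satisfies the bounds of Lemma 1 with constants exponential in $R$. For large $C$, the maximum principle shows that the two operators agree when $\|f\|_{L^\infty}\le R$.

Taking $R=1+\|f\|_{L^\infty}$ proves the bounds in Assumption 3.1, and stationarity follows from translation invariance. It also shows that $\mathcal I_{\theta_0}(z_1)$ is integrable. Taking $R=(\log1/h)^{2/3}$ gives Assumptions 2.1 and 2.2 for the truncated operator.

*Identifiability.* Fix a non-constant $f$ and its image under $\theta_0$. Put $y_\theta=\theta_2+z$ in the first model and $y_\theta=\theta_2+\nabla\cdot(\Gamma\nabla u)$ in the second. Then $y_{\theta_0}$ is positive and non-constant. In the second model, constancy would force $u$, and hence $f$, to be constant.

Where the truncated inverse satisfies $|H_\theta(z)|\le R$, we have $\partial_fF^R=\theta_1y_\theta$. For large $R$, the boundedness of $y_\theta$ leaves only one other possibility, namely that the exponential in $F$ is at most $e^{-\theta_1R}$. There both $(y_\theta)_+$ and $\partial_fF^R$ tend to zero uniformly. Thus $A_\theta$ converges uniformly to
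$$
\theta_1(y_\theta)_+/(\nu^T\Gamma\nu),
$$
with denominator one in the first model. For large $R$ it equals this limit on a fixed neighbourhood of $\theta_0$.

Suppose that the limit equals $A_{\theta_0}$. Its dependence on $\nu$ and the trace normalisation give $\Gamma=\Gamma_0$, and non-constancy of $y_{\theta_0}$ then gives $\theta=\theta_0$. Similarly, suppose that a directional derivative of $\log A_\theta$ vanishes at $\theta_0$. Then $\dot\Gamma$ is proportional to $\Gamma_0$, hence zero. The remaining equation $\dot\theta_1/\theta_{0,1}+\dot\theta_2/y_{\theta_0}=0$ forces $\dot\theta=0$. So $\mathcal I_{\theta_0}(z_1)$ is almost surely positive-definite. Compactness of $\Theta$ and the law of large numbers now give Assumption 2.3.

*Removing the truncation.* By Gaussian concentration, $P(\max_i\|f_i\|_{L^\infty}>R)=O(h^\infty)$. The two models are therefore within $O(h^\infty)$ in total variation, uniformly in $\theta$. The same bound holds for the Bayesian expectation of the distance between their posteriors. Lemma 7 transfers Theorem 1(iii) to the original model, and (i) and (ii) transfer directly.

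*Assumption 3.2.* With $e_k=e^{ik\cdot x}$, Gaussian integration by parts and the Cauchy–Schwarz inequality give
$$
\Sigma_\theta(k)\ge|E\langle DZ\,e_k,e_k\rangle|^2.
$$
In the lognormal model the right side is $(E\int a)^2>0$. In the Schrödinger model, with $V=e^{-\theta_1f}$,
$$
DZ\,e_k=\mathsf M\bigl[\partial_fF\,e_k+(1-V)(L_\theta+V)^{-1}(\partial_fF\,e_k)\bigr].
$$
The first term contributes a positive amount, bounded away from zero. The second tends to zero as $|k|\to\infty$, uniformly in $\theta$, by compactness of the resolvent and dominated convergence. For the finitely many remaining $k$, the variance is continuous in $\theta$. It is positive because $DZ$ is invertible on $L^2$, so that $Z_\theta(f)[k]$ is not constant on the support of the law of $f$.

*Inconsistency.* In the lognormal model, $v_\theta$ and $\bar v$ are the two sides of the equation in Corollary 1. The left side is strictly increasing in $\theta_1$. The right side has no atoms, since it is strictly increasing in the Gaussian coefficient $f_1[0]$. Theorem 2 gives the claim.

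In the Schrödinger model, $v_\theta$ is proportional to $\theta_2^2$, and $\bar v/v_{\theta_0}$ does not depend on $\nu$. Varying $\theta_2$ shows that $\theta_0$ can minimise $\mathcal M$ only if $\bar v=v_{\theta_0}$. It therefore suffices to show that $\int(Vu)^2$ has no atoms.

Changing $f[0]$ replaces $V$ by $tV$ for some $t>0$. With the nonnegative self-adjoint operator $B=V^{-1/2}L_\theta V^{-1/2}$, the corresponding solution satisfies
$$
tVu_t=\theta_2V^{1/2}\,t(t+B)^{-1}V^{-1/2}.
$$
Hence $\int(tVu_t)^2$ is real-analytic in $t$ and tends to $\theta_2^2$ as $t\to\infty$. For finite $t$ it exceeds $\theta_2^2$, because $tVu_t$ is non-constant with integral $\theta_2$. So it takes each value at most countably often. Conditioning on the other coefficients of $f$ completes the proof. ∎

## 7. Technical lemmas

We use the following standard facts for $r>0$ and $p\in\{1,\infty\}$; see [2, Chapter 2].

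- Products satisfy $\|yy'\|_{r,p}\le C\|y\|_{r,p}\|y'\|_r$.
- For smooth $F$, the norm $\|F(y)\|_r$ is bounded by a power of $1+\|y\|_r$ times a bound on finitely many derivatives of $F$ on a ball of radius $C\|y\|_{L^\infty}$.
- A smooth Fourier multiplier of order $q$ is bounded from $\|\cdot\|_{r+q,p}$ to $\|\cdot\|_{r,p}$.

The Skorokhod integral satisfies $E(\nabla^*\mathsf v)^2\le E\|\mathsf v\|_{\mathbb H}^2+E\|\nabla\mathsf v\|_{HS}^2$; see [22, Proposition 1.3.1]. For a smooth field of polynomial growth, $\|\nabla\mathsf v(\omega)\|_{HS}^2=E'\|D\mathsf v(\omega)\omega'\|_{\mathbb H}^2$, where $\omega'$ is an independent copy of $\omega$. Therefore
$$
E(\nabla^*\mathsf v)^2\le E\|\mathsf v\|_{\mathbb H}^2+E\|D\mathsf v\|^2\,E\|\omega\|_{(\infty)}^2. \tag{15}
$$
We also use the Gaussian Poincaré inequality $E|\Psi-E\Psi|^p\le C_pE\|\nabla\Psi\|_{\mathbb H}^p$, $p\ge1$, of [12].

**Lemma 4.** *Let $\sigma,\sigma'$ be symbols.*

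*(i) $\mathrm{Op}(\sigma)$ has norm $O(h^{-C\tau})$ on every $L^p$, and $\|\mathrm{Op}(\sigma)\omega\|_{L^p}\lesssim h^{-C\tau}\sqrt n\,\|\omega\|_{(p)}$.*

*(ii) The operators $\mathrm{Op}(\sigma)\mathrm{Op}(\sigma')-\mathrm{Op}(\sigma\sigma')$ and $\mathrm{Op}(\sigma)^*-\mathrm{Op}(\sigma^T)$ have norm $O(h^c)$ on every $L^p$ and Hilbert–Schmidt norm $O(h^c\sqrt n)$. So does $h^c\mathrm{Op}(\sigma)$, after decreasing $c$.*

*(iii) Up to $O(h^c)$, we have $n^{-1}\operatorname{tr}\mathrm{Op}(\sigma)=(2\pi)^{-d}\iint\operatorname{tr}\sigma$ and $n^{-1}\|\mathrm{Op}(\sigma)\|_{HS}^2=(2\pi)^{-d}\iint\operatorname{tr}\sigma\sigma^T$.*

In applying (ii) to $\omega$, we first replace $\omega$ by $\mathrm{Op}(\psi_i)\omega$, with $i$ so large that $\psi_i=1$ on all supports involved. By (i), this field is $O(h^{-C\tau}\sqrt n)$ in $L^\infty$.

*Proof.* Let $\mathsf k(x,\cdot)$ be the inverse Fourier transform of $\sigma(x,\cdot)$. It is real and even, and
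$$
\mathrm{Op}(\sigma)u(x)=\int_{\mathbb R^d}\mathsf k(x,y)\,u(x-hy)\,dy,\qquad
\|\mathsf k(\cdot,y)\|_{s/2}\lesssim h^{-C\tau}(1+|y|)^{-d-2}.
$$
This gives the first bound in (i). For the second, write $\mathrm{Op}(\sigma)\xi=h^{-\alpha}\mathrm{Op}(\sigma\lambda^\alpha)f$, which involves only blocks with $2^j\ge h^{-1+C\tau}$. For $W$, absorb $(1+\lambda^2)^{\alpha/2}$ into the symbol.

The product and the adjoint have kernels
$$
\int\mathsf k(x,y')\,\mathsf k'(x-hy',y-y')\,dy'\qquad\text{and}\qquad\mathsf k(x-hy,-y)^T.
$$
Replacing the shifted first arguments by $x$ gives the kernels of $\mathrm{Op}(\sigma\sigma')$ and $\mathrm{Op}(\sigma^T)$. By Hölder continuity the errors are $O(h^c(1+|y|)^{-d-1})$. This gives the operator bounds. On the torus such an error kernel is $O(nh^c)$ pointwise and $O(h^c)$ in $L^1$, which gives the Hilbert–Schmidt bound.

Finally, $\operatorname{tr}\mathrm{Op}(\sigma)=\sum_k\int\operatorname{tr}\sigma(x,hk)\,dx$, and the squared Hilbert–Schmidt norm is the same sum for $\sigma\sigma^T$. After division by $n$, these are Riemann sums with mesh $2\pi h$. ∎

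**Lemma 5.**

*(i) Let $\Psi$ be a Banach-valued map with all derivatives $O(h^{-C\tau})$. If $\Psi=O(h^q)$, then $D\Psi=O(h^{q-\iota})$ for every $\iota>0$.*

*(ii) If $\Psi$ is real, $h^{C\tau}\Psi$ is tame and $\Psi=O(h^c)$, then $\Psi-E(\Psi\mid g)=O_M(h^{c/4}/\sqrt n)$.*

*Proof.* Taylor's formula and the equivalence of norms on polynomials give the Landau–Kolmogorov inequality
$$
|\phi'(0)|\le C_l\Bigl(t^{-1}\sup_{[0,t]}|\phi|+t^{l-1}\sup_{[0,t]}|\phi^{(l)}|\Bigr). \tag{16}
$$
Applying it along a unit direction, with $t=h^\iota$ and large $l$, proves (i).

For (ii), let $M_p$ be the norm of the functional $D\Psi(\omega)$ relative to $\|\cdot\|_{(p)}$. Tameness and (i) give $(M_1M_\infty)^{1/2}\lesssim h^{c/3}$.

A functional with norms $m_1$ on $L^1$ and $m_\infty$ on $L^\infty$ has norm at most $2(m_1m_\infty)^{1/2}$ on $L^2$. To see this, split a unit vector of $L^2$ at the height $(m_1/m_\infty)^{1/2}$. Apply this to $y\mapsto D\Psi[(\Lambda^\alpha\Delta_jy,0)]$, whose $L^p$-norm is at most $C2^{jr}M_p$. If $P\xi'=0$, we obtain
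$$
|D\Psi[(\xi',0)]|\lesssim h^{c/3}\sum_{2^j\ge K/2}2^{j(r-\alpha)}\|\xi'\|_{L^2}\lesssim h^{c/3}K^{-d/2}\|\xi'\|_{L^2}.
$$
In the same way, $|D\Psi[(0,W')]|\lesssim h^{c/3}h^{d/2}\|W'\|_{L^2}$. Now apply the Poincaré inequality conditionally on $g$, and note that $K^{-d/2}=h^{-3\tau d/2}/\sqrt n$. ∎

**Lemma 6.** *There is a linear map $\mathcal E=\mathcal E(\theta,f):C^{s/2}\to\mathbb H$ with $\mathcal L\mathcal Ey=y$ and*
$$
\|\mathcal Ey\|_{\mathbb H}\lesssim h^{q-\alpha-C\tau^2}\|y\|_q,\qquad q\in\{s/2,r\}.
$$
*It is smooth in $f\in C^r$, and its derivative satisfies the same bounds.*

*Proof.* Let $\mathsf S=\chi(h\Lambda)$ and $\mathsf S'=\chi(h^{1-\tau^2}\Lambda)$. Define
$$
\mathcal E_0y=\bigl(\Lambda^\alpha\mathsf S(DZ)^{-1}\mathsf S'y,\ \epsilon^{-1}\Lambda^{-\kappa}(1-\mathsf S')y\bigr),\qquad
\mathcal N=DZ\,(1-\mathsf S)(DZ)^{-1}\mathsf S'.
$$
Then $\mathcal L\mathcal E_0=1-\mathcal N$, and summing over dyadic blocks shows that $\mathcal E_0$ satisfies the stated bounds.

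The operator $\mathcal N$ has norm $O(1)$ on $C^r$. Moreover, $\mathsf S':C^{s/2}\to C^r$ has norm $O(h^{-(1-\tau^2)(r-s/2)})$, and $1-\mathsf S:C^r\to C^{s/2}$ has norm $O(h^{r-s/2})$. Hence $\mathcal N$ has norm $O(h^{\tau^2(r-s/2)})$ on $C^{s/2}$. Put
$$
\mathcal Ey=\sum_{i<l}\mathcal E_0\mathcal N^iy+\bigl(0,\epsilon^{-1}\Lambda^{-\kappa}\mathcal N^ly\bigr).
$$
Then $\mathcal L\mathcal E=1$. For a large fixed $l$ the last term is $O(\|y\|_{s/2})$. The derivatives of $DZ$ and $(DZ)^{-1}$ obey the same bounds as these operators, so the product rule gives the last claim. ∎

**Lemma 7.** *Under Assumption 2.1, let $0\le\Phi(X)\le1$ satisfy $\int E_\theta\Phi\,d\Pi(\theta)=O(h^\infty)$. Then $E_{\theta_0}\Phi\to0$.*

*Proof.* Conditioning on the latent fields gives
$$
\|P_\theta-P_{\theta_0}\|_{TV}\le N\epsilon^{-1}E\|T_\theta(f)-T_{\theta_0}(f)\|_{L^2}.
$$
This tends to zero uniformly on the ball of radius $\epsilon^2/N$ around $\theta_0$. The prior mass of that ball is at least a fixed power of $h$. Averaging $E_\theta\Phi$ over the ball proves the claim. ∎

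## 8. Proof of Proposition 1

Write $p_t$ for $p_{\theta_0+\delta t}$, and put
$$
\Phi(t)=t^TG-\tfrac12t^TVt,\qquad D_t=\delta\dot\ell_{\theta_0+\delta t}-G+Vt.
$$
On the event $\Omega_L=\{|G|+|V|\le L\}$, the map $u\mapsto p_{ut}e^{-\Phi(ut)}$ has $L^1$-derivative $p_{ut}e^{-\Phi(ut)}t^TD_{ut}$. Assumption 1.2 therefore gives
$$
\int_{\Omega_L}|p_te^{-\Phi(t)}-p_0|\to0.
$$
With Assumption 1.1, this proves the expansion of the likelihood ratio.

Let $B_R$ be the ball of radius $R$. Let $\pi_R$ and $\phi_R$ be the probability densities on $B_R$ proportional to $p_t(X)$ and $e^{\Phi(t)}$. We use the logarithmic Sobolev inequality [3]: if $-\log\phi$ has Hessian at least $\lambda_0I$ on a convex set, then
$$
KL(\pi,\phi)\le\frac1{2\lambda_0}\int|\nabla\log(\pi/\phi)|^2\,\pi .
$$
By Fubini's theorem, $t\mapsto p_t(X)$ is weakly differentiable for almost every $X$, and $\nabla\log(\pi_R/\phi_R)=D_t$. Hence
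$$
KL(\pi_R,\phi_R)\le\tfrac12\|V^{-1}\|\,\mathcal F,\qquad \mathcal F=\int_{B_R}|D_t|^2\pi_R(t)\,dt .
$$

Let $\bar P_R$ be the uniform mixture of the laws with densities $p_t$, $t\in B_R$. The expectation of $\mathcal F$ under $\bar P_R$ is at most $\sup_{|t|\le R}E_t|D_t|^2$. Since $\bar P_{1/R}\le R^{2m}\bar P_R$, Assumption 1.2 shows that $\mathcal F\to0$ under $\bar P_{1/R}$. Assumption 1.3 gives $\|\bar P_{1/R}-P_{\theta_0}\|_{TV}\to0$, so $\mathcal F\to0$ under $P_{\theta_0}$ as well. By Pinsker's inequality, $\|\pi_R-\phi_R\|_{L^1}\to0$ in probability.

By Assumption 1.4 and the continuity of the prior density, the posterior law of $(\theta-\theta_0)/\delta$ is within $o_P(1)$ of $\pi_R$ in total variation. By Assumption 1.1, $\phi_R$ is within $o_P(1)$ of $N(V^{-1}G,V^{-1})$. ∎
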